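\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Time-optimal weak force detection with a double condensate and a noisy detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate of $N$ atoms in a double well can measure a force at the Heisenberg limit, but time is needed to entangle the atoms and to make the signal visible to an imperfect detector. We determine this time. If the collision strength can be tuned between $\pm\kappa_0$ and atoms are counted with noise $\sigma$, the best uncertainty in the force-induced frequency shift from a cycle of length $T$ is, to leading order, $1/[N(T-T_0)]$ with $T_0=\ln(\sigma\sqrt N)/(\kappa_0N)$. We give a scheme that reaches this value for $1\le\sigma\ll N$. We also prove that no control of the tunneling, tilt and collisions does better, even if the force acts throughout the cycle.
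\end{abstract}

\maketitle

\section{Introduction}

Two coupled Bose-Einstein condensates form an interferometer in which the atomic collisions can supply entanglement. Corney, Milburn and Zhang \cite{CMZ} proposed to detect a weak force with a superposition of all $N$ atoms in one well and all in the other. A frequency shift acting for a time $\tau$ is then found with uncertainty $1/(N\tau)$ per run, which is the Heisenberg limit. Their superposition is prepared adiabatically, their detector must resolve single atoms, and the time spent outside the interrogation is not counted.

Later work has addressed these points. A nonlinear evolution before the measurement protects against counting noise \cite{Davis,Frowis}, and with cat states the noise may be comparable to $N$ \cite{Nolan,Haine,Huang}. However, making or undoing a cat state by free collisions of strength $\kappa_0$ takes a time $\pi/(4\kappa_0)$, whatever the value of $N$. Motion near an unstable fixed point gives Heisenberg scaling, with a smaller prefactor, in a time of order $\ln N/(\kappa_0N)$ \cite{Micheli,Kajtoch}, and can be combined with an echo \cite{Anders,Mirkhalaf}. Mu\~noz-Arias, Deutsch and Poggi \cite{Munoz} obtained the preparation times of these particular Hamiltonians semiclassically. Zhang, Hu and Liu \cite{ZHL} gave semiclassical and numerical evidence that a pulse sequence yields cat-like states, read out by parity, on the same time scale.

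For qubits with all-to-all couplings, Greenberger-Horne-Zeilinger (GHZ) encoding needs a time of order $\ln N/N$ \cite{Yin}. Shou {\em et al.} \cite{Shou} recently proved that this order is attained with fidelity tending to one, using a control qubit and two separately addressed registers. There are also general bounds on the growth of the quantum Fisher information \cite{Chu,Flores}. These results constrain the order of the preparation time. They do not fix its coefficient and do not include the detector. Studies at fixed total time \cite{Dooley,Hayes,HaineHope} show, moreover, that it can pay to let the signal act during the preparation.

In this paper we optimize the whole cycle and find the best sensitivity, including its leading coefficient. There is an unavoidable dead time, logarithmic in both the atom number and the detector noise, and the rest of the cycle can be used at the full Heisenberg limit. Only collective operations on the two modes are needed. As far as we know, neither the limit on the readout time nor a scheme that meets the combined limit has been given before.

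\section{Two mode system}

We use the two mode description \cite{MCWW,CMZ}, with spin $j=N/2$ and $\hbar=1$:
\begin{equation}
H(t)=\Omega(t)J_z+2\kappa(t)J_x^2+[\Delta+\Delta_0(t)]J_x,\qquad |\kappa(t)|\le\kappa_0 .
\label{ham}
\end{equation}
Here $J_x$ is half the number difference between the wells, and $\Delta$ is the unknown shift, proportional to the force. The tunneling $\Omega$ and the applied tilt $\Delta_0$ are unrestricted, so any rotation may be treated as instantaneous. The collision strength $\kappa$ may take either sign, as it does near a Feshbach zero crossing. A fixed sign is considered in Sec.~\ref{sec:imp}.

A {\em scheme} starts from an atomic coherent state, applies any controls $\Omega,\Delta_0,\kappa$ for a time $T$, and then measures $J_x$. If the eigenvalue is $m$, the detector records
\begin{equation}
y=m+\sigma\xi ,
\end{equation}
where $\xi$ is a standard normal variable. The cavity readout of Ref.~\cite{CMZ} has this form in its linear regime, and that scheme requires $\sigma<1/4$. If $P(y)$ is the density of the record, the Fisher information is $F=\int dy\,(\partial_\Delta P)^2/P$. It sets the Cram\'er-Rao uncertainty $1/\sqrt{\nu F}$ for $\nu$ runs. The Heisenberg limit is $\sqrt F\le NT$ \cite{Pang}.

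Define
\begin{equation}
\jb=j+\tfrac12,\qquad \lambda=2\kappa_0\jb=\kappa_0(N+1),\qquad T_0=\frac{\ln(\sigma\sqrt N)}{\lambda}.
\end{equation}
We shall prove two statements.

{\bf Result 1.} {\em For each $0<\epsilon<1$ there is a number $C$, depending only on $\epsilon$, with the following property. If $N\ge C$, $1\le\sigma\le N/C$ and $T>T_0+C/\lambda$, there is a scheme of duration $T$ with}
\begin{equation}
\sqrt F\ge(1-\epsilon)\,N\left(T-T_0-C/\lambda\right)\qquad\text{\em for all } |\Delta|\le\frac{\pi}{NT}.
\label{res1}
\end{equation}

{\bf Result 2.} {\em For $N\ge4$, any $\sigma>0$ and any $\Delta$, every scheme of duration $T$ obeys}
\begin{equation}
\sqrt F\le\frac N\lambda\times
\begin{cases}z+2,& z\ge0,\\ 2e^{z/2},& z<0,\end{cases}
\qquad z=\lambda(T-T_0)+\ln(5\ln N).
\label{res2}
\end{equation}

For $\sigma\ge1$ we have $\lambda T_0\ge\frac12\ln N$, so the terms $C$ and $\ln\ln N$ are subleading. Hence, if $N\to\infty$ with $1\le\sigma=o(N)$ and $T/T_0$ fixed, the best scheme has
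\begin{equation}
\frac{\sqrt F}{NT}\longrightarrow\max\left\{0,\;1-\frac{T_0}{T}\right\}.
\label{law}
\end{equation}
For fixed $T/T_0<1$, Eq.~(\ref{res2}) shows that a power of $N$ is lost.

\section{Measurement scheme}
\label{sec:scheme}

The scheme is built from twists $\exp[-i\alpha(\mathbf e\cdot\mathbf J)^2/\jb]$, where $\mathbf e$ is any unit vector and $\alpha$ has either sign. A twist is a period of collisions between two rotations, and takes a time $|\alpha|/\lambda$. We split each such period in half and enclose one half between $\pi$ pulses about $z$. This reverses $J_x$ but not $J_x^2$, so the force cancels exactly during every twist.

We also use the countertwisting generator \cite{KU}
\begin{equation}
A=\frac{J_zJ_y+J_yJ_z}{2\jb}=\frac{J_1^2-J_2^2}{2\jb},\qquad J_{1,2}=\frac{J_z\pm J_y}{\sqrt2}.
\end{equation}
Alternating the Hamiltonians $2\kappa_0J_1^2$ and $-2\kappa_0J_2^2$ gives the average $\lambda A$. By the Lie product formula, for each $N$ a finite sequence of total duration $|r|/\lambda$ approximates $e^{irA}$ in operator norm as closely as we wish.

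Starting from $\ket{\psi_0}=\ket{j,j}_x$, the scheme has five stages:
\begin{itemize}
\item[(a)] Apply $\exp[-iA\ln(\sqrt j/L)]$, which stretches the state along the equator.
\item[(b)] Apply a sequence $W$ of twists and rotations, which sends the two halves of the stretched state close to the two ends of the $x$ axis.
\item[(c)] Let the force act for a time $\tau$ with all controls off. This gives $e^{-i\theta J_x/\jb}$ with $\theta=\jb\Delta\tau$.
\item[(d)] Apply $W^\dagger$.
\item[(e)] Apply $\exp[iA\ln(K\sigma/L)]$, rotate $J_z$ into $J_x$, and count the atoms.
\end{itemize}
The numbers $L$ and $K$ and the parameters of $W$ will depend on $\epsilon$ only. If $w$ is the sum of the $|\alpha|$ in $W$, then
\begin{equation}
\lambda(T-\tau)=\ln\frac{\sqrt j}{L}+2w+\ln\frac{K\sigma}{L}\le\lambda T_0+2w+\ln K .
\label{time}
\end{equation}
The splitting in stage (b) is adapted from Ref.~\cite{ZHL}. There the slow effective cubic interaction performs all of the stretching, whereas here it acts only for a time $w/\lambda$. Stage (e) need not be the reverse of stage (a), since its length is set by the detector.

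To follow the state, we regard the $J_z$ eigenstates $\ket m$ as part of the basis of $\ell^2(j+\mathbb Z)$ and set the spin operators to zero for $|m|>j$. This space depends only on the parity of $N$, and limits are taken for each parity separately. The azimuth $\phi$ is defined by $e^{i\phi}\ket m=\ket{m+1}$. A profile $h\in L^2(\mathbb R)$ at scale $s$ is the vector $S_sh$ with components
\begin{equation}
(S_sh)_m=\sqrt s\int_{(m-1/2)/s}^{(m+1/2)/s}h(p)\,dp .
\end{equation}
The map $S_s$ is a contraction. The cell averages of $h$ converge to $h$ in $L^2$, so for any bounded, uniformly continuous function $b$,
\begin{equation}
\sum_m b(m/s)\,(S_sh_1)^*_m(S_sh_2)_m\to\int b\,h_1^*h_2\,dp\qquad(s\to\infty).
\label{cont}
\end{equation}
With $q=i\,d/dp$, the definition gives $e^{i\phi}S_s=S_se^{iq/s}$. Hence, for every continuous $2\pi$-periodic $f$,
\begin{equation}
f(\phi)\,S_s=S_s\,f(q/s).
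\label{inter}
\end{equation}
The initial state has real positive amplitudes whose squares are binomial. The local central limit theorem therefore gives
\begin{equation}
\|\psi_0-S_{\sqrt j}\,g\|\to0\quad(N\to\infty),\qquad g(p)=\pi^{-1/4}e^{-p^2/2}.
\label{init}
\end{equation}

{\em Stretching.} Countertwisting changes the scale of a profile and preserves its shape. Precisely, for each $h\in L^2$ and $\delta>0$, all sufficiently large $L$ satisfy
\begin{equation}
\left\|e^{iA\ln(s'/s)}S_sh-S_{s'}h\right\|\le\delta\qquad\text{whenever } L\le s,s'\le N/L .
\label{scale}
\end{equation}
We prove this by comparison with a continuum flow; a related comparison is made in Ref.~\cite{Shou}.

Since $S_s$ is a contraction, it suffices to take $h$ smooth with compact support. Constants in this paragraph depend only on $h$. Put $c_s(m)=s^{-1/2}h(m/s)$, which differs from $S_sh$ by $O(1/s)$ in norm. Only $O(s)$ values of $m$ contribute. They have $|m|=O(s)$, and so $|m|+1\le\jb/2$ when $L$ is large. With $a(\mu)=\mu\sqrt{1-\mu^2/\jb^2}$, the angular momentum matrix elements give
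\begin{equation}
(iAc_s)(m)=\tfrac12\left[a(m-\tfrac12)\,c_s(m-1)-a(m+\tfrac12)\,c_s(m+1)\right].
\end{equation}
This is minus the central difference of $t\mapsto a(m+t/2)c_s(m+t)$ at $t=0$. On the relevant range the $k$th derivatives are $a^{(k)}=O(s^{1-k})$ and $c_s^{(k)}=O(s^{-1/2-k})$. Taylor's theorem then gives $iAc_s=-ac_s'-\frac12a'c_s+O(s^{-5/2})$ in each component. Also $a=m+O(s^3/N^2)$, $a'=1+O(s^2/N^2)$, and $s\partial_sc_s=-mc_s'-\frac12c_s$. Summing over the $O(s)$ components,
\begin{equation}
\|iAc_s-s\partial_sc_s\|=O(s^{-2}+s^2/N^2).
\end{equation}
The left side is the norm of the derivative of $e^{-iA\ln s}c_s$ with respect to $\ln s$. Its integral between $s$ and $s'$ is $O(L^{-2})$, which proves Eq.~(\ref{scale}).

{\em Splitting.} Let $\mathbf n=\mathbf J/\jb$. Its components have norm at most one. As $N\to\infty$ at fixed $m$, we have $n_z\ket m\to0$ and $n_\pm\ket m\to\ket{m\pm1}$, where $n_\pm=n_x\pm in_y$. Thus $\mathbf n\to(\cos\phi,\sin\phi,0)$ strongly, that is, on each fixed vector. A twist about $z$ obeys the exact identity
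\begin{equation}
e^{i\alpha J_z^2/\jb}\,n_+\,e^{-i\alpha J_z^2/\jb}=n_+\,e^{2i\alpha n_z}\,e^{i\alpha/\jb},
\end{equation}
and leaves $n_z$ unchanged. Twists about other axes are similar. Products and exponentials of uniformly bounded operators preserve strong convergence. By induction on the number of pulses, any sequence $W$ with fixed parameters satisfies
\begin{equation}
W^\dagger\mathbf n\,W\to\Phi(\cos\phi,\sin\phi,0)\qquad\text{strongly}.
\label{egorov}
\end{equation}
Here $\Phi$ is the corresponding classical map of the unit sphere, in which a twist about $\mathbf e$ is the flow of $V_{\mathbf e}=2(\mathbf e\cdot\mathbf n)\,\mathbf e\times\mathbf n$ for a time $\alpha$.

Now apply twists about $y,x,y,x$ with parameters $\alpha,\alpha,-\alpha,-\alpha$. The classical map is $\mathbf n+\alpha^2Y+O(\alpha^3)$, where $Y=(V_y\cdot\nabla)V_x-(V_x\cdot\nabla)V_y$. Repeat this block $d$ times with $\alpha=\sqrt{r/d}$. At fixed $r$ the errors add up to $O(d\alpha^3)=O(d^{-1/2})$, so the map converges uniformly to the flow of $Y$ for a time $r$. From $V_x=2n_x(0,-n_z,n_y)$ and $V_y=2n_y(n_z,0,-n_x)$ we find, on the equator,
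\begin{equation}
Y=4n_xn_y\,(-n_y,n_x,0),\qquad\text{or}\qquad\dot\phi=2\sin2\phi .
\end{equation}
This flow carries $0<\phi<\pi$ to $\pi/2$, and $-\pi<\phi<0$ to $-\pi/2$. For each $r$, choose $d$ so that the classical error is below $1/r$, and end $W$ with a rotation taking the $y$ axis to the $x$ axis. By Eq.~(\ref{egorov}),
\begin{equation}
X\equiv W^\dagger n_xW\to f_r(\phi)\qquad\text{strongly as }N\to\infty .
\label{X}
\end{equation}
The function $f_r$ is continuous, $|f_r|\le1$, and $f_r(\phi)\to\sgn\sin\phi$ for almost every $\phi$ as $r\to\infty$.

{\em The final state.} Stages (b) to (d) together give $e^{-i\theta X}$. In the limit, $X$ acts on profiles as $\Sigma=\sgn q$. We therefore define
\begin{equation}
h_\theta=e^{-i\theta\Sigma}g=g\cos\theta+\tilde g\sin\theta,\qquad\tilde g=-i\Sigma g .
\label{htheta}
\end{equation}
Up to a sign, $\tilde g$ is the Hilbert transform of $g$. It is real, odd and normalized.

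Fix $\delta>0$. First choose $L$ so large that, for $h=g$ and $h=\tilde g$, Eq.~(\ref{scale}) holds and $\|[\sgn\sin(q/L)-\Sigma]h\|\le\delta$. Then choose $r$ so that $\|[f_r(q/L)-\sgn\sin(q/L)]h\|\le\delta$ for these two functions. Both choices are possible by dominated convergence, and they fix $W$. Equations (\ref{inter}) and (\ref{X}) now give, for all large $N$ and all $\theta$,
\begin{equation}
\|(XS_L-S_L\Sigma)h_\theta\|=O(\delta).
\label{XS}
\end{equation}
Here and below the constant in $O(\delta)$ is absolute. The left side is the norm of $\partial_\theta(e^{i\theta X}S_Lh_\theta)$, so
\begin{equation}
\|e^{-i\theta X}S_Lg-S_Lh_\theta\|=O(\delta)\qquad(|\theta|\le\pi).
\end{equation}

By Eqs.~(\ref{init}) and (\ref{scale}), the state after stage (a) is within $O(\delta)$ of $S_Lg$. The state after stage (d) is thus within $O(\delta)$ of $S_Lh_\theta$. Its $\theta$ derivative is obtained by applying $-iX$, and $\|X\|\le1$. By Eq.~(\ref{XS}), this derivative is within $O(\delta)$ of $S_L\partial_\theta h_\theta$. Finally we apply Eq.~(\ref{scale}) to stage (e). The state $\Psi_\theta$ just before the last rotation satisfies
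\begin{equation}
\|\Psi_\theta-S_sh_\theta\|+\|\partial_\theta\Psi_\theta-S_s\partial_\theta h_\theta\|=O(\delta),\qquad s=K\sigma .
\label{final}
\end{equation}
This holds for $|\theta|\le\pi$, $L\le s\le N/L$, and $N$ above a threshold that depends only on $\delta$. Replacing stages (a) and (e) by finite pulse sequences of accuracy $\delta$ leaves it unchanged.

\section{Measurement readout}

Equation (\ref{final}) says that the scaled count $m/s$ has approximately the density $h_\theta^2$. The pattern extends over about $K\sigma$ atoms, so it survives the detector noise when $K$ is large. Its odd part $g\tilde g\sin2\theta$ also reveals the sign of the force.

The function $h_\theta$ is real. It is analytic, because its Fourier transform has Gaussian decay, and so it vanishes only on a set of measure zero. The Fisher information of $h_\theta^2$ is therefore $4\|\partial_\theta h_\theta\|^2=4$ for every $\theta$. This is the value for an ideal cat state with an ideal detector.

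To carry this over to the actual record, we use the Cauchy-Schwarz inequality. For any bounded real function $b$, the information $F_\theta$ about $\theta$ satisfies
\begin{equation}
F_\theta\ge\frac{\left[\partial_\theta\,\mathbb E\,b(y/s)\right]^2}{\mathbb E\,b(y/s)^2}.
\label{CS}
\end{equation}
Since $h_\theta\ne0$ almost everywhere, there are smooth, compactly supported $b$ for which $bh_\theta$ is arbitrarily close to $\partial_\theta h_\theta$ in $L^2$. We can thus arrange that
\begin{equation}
\frac{\left(2\int b\,h_\theta\,\partial_\theta h_\theta\,dp\right)^2}{\int b^2h_\theta^2\,dp}>4(1-\epsilon),\qquad\int b^2h_\theta^2\,dp>\frac12 .
\label{test}
\end{equation}
These conditions are open in $\theta$. A finite set of functions $b$, depending only on $\epsilon$, therefore covers $|\theta|\le\pi$.

For these functions, $y/s=m/s+\xi/K$ shows that averaging over the noise changes $b(m/s)$ and $b(m/s)^2$ by $O(1/K)$, uniformly in $m$. Since $s\ge K$, Eqs.~(\ref{cont}) and (\ref{final}) show that the numerator and denominator in Eq.~(\ref{CS}) approach those in Eq.~(\ref{test}) as $\delta\to0$ and $K\to\infty$. The convergence is uniform in $\theta$ and $\sigma$.

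We choose $\delta$ small enough, which fixes $L$ and $W$, and then $K\ge L$ large enough, that $F_\theta\ge4(1-\epsilon)^2$. Then
\begin{equation}
\sqrt F=\jb\tau\sqrt{F_\theta}\ge(1-\epsilon)N\tau .
\end{equation}
Take $C$ larger than $KL$, than $2w+\ln K$, and than the threshold on $N$. The condition $1\le\sigma\le N/C$ then gives $L\le s\le N/L$, and $|\Delta|\le\pi/(NT)$ gives $|\theta|\le\pi$. With Eq.~(\ref{time}), this proves Result~1.

\section{Limit on the sensitivity}

We now consider an arbitrary scheme, in which the force may act at all times. Let $\Psi$ be the final state and $U(T,t)$ the propagator, and put $G_t=U(T,t)J_xU(T,t)^\dagger$. Then $\partial_\Delta\Psi=-i\int_0^TG_t\Psi\,dt$. The record has density $P(y)=\|M_y\Psi\|^2$, where
\begin{equation}
M_y=\rho(y-J_x),\qquad\rho(y)=(2\pi\sigma^2)^{-1/4}e^{-y^2/4\sigma^2}.
\end{equation}
The triangle inequality in $L^2(dy)$ gives
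\begin{equation}
\sqrt F\le\int_0^T\sqrt{F_t}\,dt,\qquad F_t=\int dy\,\frac{\left|\ex{[G_t,M_y^2]}\right|^2}{P(y)} .
\label{mink}
\end{equation}
We bound $F_t$ in two ways. One uses the time available before $t$, and the other the time remaining after it.

{\em Preparation.} We have $|\ex{[G_t,M_y^2]}|\le2\|M_y\Psi\|\,\|M_y(G_t-\ex{G_t})\Psi\|$ and $\int M_y^2\,dy=1$. This gives the standard bound $F_t\le4\Var J_x$, with the variance taken in the state at time $t$. In particular $F_t\le N^2$.

The sum of the three spin variances is $\mathcal V=j(j+1)-|\ex{\mathbf J}|^2$. It starts at $j$ and is unchanged by rotations. Put $\mathbf v=(0,\ex{J_z},-\ex{J_y})$, so that $\ex{\mathbf v\cdot\mathbf J}=0$. The Heisenberg equations give
\begin{equation}
\dot{\mathcal V}=-4\kappa\ex{\{J_x,\mathbf v\cdot\mathbf J\}}=-8\kappa\,\mathrm{Cov}(J_x,\mathbf v\cdot\mathbf J),
\end{equation}
where the covariance is symmetrized. The covariance of two orthogonal spin components is at most half the sum of their variances, and hence at most $\mathcal V/2$ in magnitude. Since $\mathbf v$ is orthogonal to the $x$ axis and $|\mathbf v|\le j$, we get $\dot{\mathcal V}\le4\kappa_0j\mathcal V\le2\lambda\mathcal V$. Therefore
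\begin{equation}
\sqrt{F_t}\le2\sqrt{\Var J_x}\le\sqrt{2N}\,e^{\lambda t}.
\label{prep}
\end{equation}

{\em Detector.} Writing $[G_t,M_y^2]=M_y[G_t,M_y]+[G_t,M_y]M_y$ gives instead $F_t\le4\int dy\,\|[G_t,M_y]\Psi\|^2$. Let $\hat\rho$ be the unitary Fourier transform of $\rho$. By Plancherel's theorem,
\begin{equation}
F_t\le4\int dk\,|\hat\rho(k)|^2\left\|[G_t,e^{-ikJ_x}]\Psi\right\|^2\le\frac{\|[G_t,J_x]\|^2}{\sigma^2}.
\label{det}
\end{equation}
In the last step we used $\|[G_t,e^{-ikJ_x}]\|\le|k|\,\|[G_t,J_x]\|$ and $\int\rho'^2dy=1/(4\sigma^2)$.

{\em Amplification.} It remains to bound the commutator in Eq.~(\ref{det}). Yin and Lucas \cite{YL} bounded the growth of such commutators in the Hilbert-Schmidt norm $\|\cdot\|_2$. We need the operator norm, because the scheme may choose the state. A direct conversion would lose a factor $\sqrt N$, which is as large as the effect we seek. The Lieb-Robinson bound on the operator norm, also discussed in Ref.~\cite{YL}, has the rate $2\lambda$. We obtain the rate $\lambda$ by controlling the tail of the multipole expansion.

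Let $G(u)=U(t+u,t)J_xU(t+u,t)^\dagger$, so that $G_t=G(T-t)$. Expand it in orthonormal spherical tensors $T_{lm}$, $0\le l\le N$, quantized along $x$. Let $Q_l$ project onto rank $l$. The equation of motion is $dG/du=\mathcal LG$, where $\mathcal L=-i[H,\,\cdot\,]$ is anti-Hermitian in the Hilbert-Schmidt product. Rotations preserve the rank. The collision term preserves $m$ and changes $l$ by at most one. Its matrix element from $T_{l-1,m}$ to $T_{lm}$ has modulus \cite{YL}
\begin{equation}
2|\kappa m|\sqrt{\frac{(l^2-m^2)\,[(N+1)^2-l^2]}{4l^2-1}}\le\frac{\lambda l^2}{\sqrt{4l^2-1}}\le\frac{\lambda(2l+1)}{4}\equiv\beta_l .
\end{equation}
Here we used $|m|\sqrt{l^2-m^2}\le l^2/2$ and $(2l)^4\le(2l+1)^3(2l-1)$ for $l\ge1$. Thus $\|Q_l\mathcal LQ_{l-1}\|\le\beta_l$, and $\beta_l+\beta_{l+1}=\lambda(l+1)$.

For a function $\zeta(u)>0$, define $w_l=e^{(l+1)\zeta}\|Q_lG\|_2$. The weight multiplies the raising part of $\mathcal L$ by $e^{\zeta}$ and the lowering part by $e^{-\zeta}$. Anti-Hermiticity then gives
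\begin{align}
\frac12\frac{d}{du}\sum_lw_l^2&\le\zeta'\sum_l(l+1)w_l^2+2\sinh\zeta\sum_{l\ge1}\beta_lw_lw_{l-1}\nonumber\\
&\le(\zeta'+\lambda\sinh\zeta)\sum_l(l+1)w_l^2 .
\end{align}
The right side vanishes if we choose $\tanh(\zeta/2)=\frac12e^{-\lambda u}$. For this choice $\zeta(0)=\ln3$ and $\zeta(u)\ge e^{-\lambda u}$. Since $G(0)=J_x$ has rank one,
\begin{equation}
\Big(\sum_lw_l^2\Big)^{1/2}\le9\|J_x\|_2\le9j\sqrt{N+1}.
\end{equation}
Split $G=G_<+G_>$, where $G_>$ contains the ranks above $\ell=3e^{\lambda u}\ln N$. For $N\ge4$,
\begin{equation}
\|G_>\|\le\|G_>\|_2\le9j\sqrt{N+1}\,e^{-\zeta\ell}\le9j\sqrt{N+1}\,N^{-3}\le1 .
\end{equation}
As $\|G\|=j$, it follows that $\|G_<\|\le j+1$.

Any matrix element of $e^{i\alpha J_x}G_<e^{-i\alpha J_x}$ between unit vectors is a trigonometric polynomial in $\alpha$, of degree at most $\ell$ and bounded by $j+1$. By Bernstein's inequality \cite{Zygmund}, the derivative of such a polynomial is bounded by $\ell(j+1)$. Hence $\|[J_x,G_<]\|\le\ell(j+1)$. For $N\ge4$ we conclude that
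\begin{equation}
\|[J_x,G(u)]\|\le\ell(j+1)+2j\le3N\ln N\;e^{\lambda u}.
\label{comm}
\end{equation}

Equations (\ref{prep}), (\ref{det}) and (\ref{comm}), with $F_t\le N^2$, combine to give
\begin{equation}
\sqrt{F_t}\le N\min\left\{e^{\lambda(t-t_1)},\;1,\;e^{\lambda(t_2-t)}\right\},
\end{equation}
where $\lambda t_1=\frac12\ln(N/2)$ and $\lambda t_2=\lambda T-\ln[\sigma/(3\ln N)]$. A force acting well before $t_1$ meets a state with too little entanglement. A force acting well after $t_2$ cannot be amplified above the detector noise in time.

Put $z'=\lambda(t_2-t_1)$. The integral of the minimum over all real $t$ is $(z'+2)/\lambda$ if $z'\ge0$, and $2e^{z'/2}/\lambda$ otherwise. It increases with $z'$, and $z'=\lambda(T-T_0)+\ln(3\sqrt2\ln N)\le z$. With Eq.~(\ref{mink}), this proves Result~2.

The preparation time alone is determined more closely. By Eq.~(\ref{prep}), a state with quantum Fisher information $4\Var J_x\ge(1-\epsilon)N^2$ requires $\lambda t\ge\frac12\ln[(1-\epsilon)N/2]$. Stages (a) and (b) produce such a state, by Eqs.~(\ref{cont}) and (\ref{XS}) with $\Sigma^2=1$ and $\ex{g|\Sigma|g}=0$. At fixed $\epsilon$, the shortest preparation time is thus $[\frac12\ln N+O(1)]/\lambda$. Its leading term equals the semiclassical time at which countertwisting alone reaches its lower peak \cite{Munoz}.

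\section{Fixed collisions and atom loss}
\label{sec:imp}

It may be impractical to reverse the collisions, so suppose that $\kappa$ is either zero or $\kappa_0$. (The negative sign is treated in the same way.) Because $\mathbf J^2$ is constant, a reversed twist equals the sum of forward twists about the other two axes. The product formula realizes it in twice the time, which only changes $C$. For countertwisting we use the construction of Ref.~\cite{Liu},
\begin{equation}
2\kappa_0\,\frac{2J_1^2+J_x^2}{3}=\frac23\lambda A+\text{const},
\end{equation}
and exchange $J_1$ and $J_2$ to obtain $-A$. Result~1 then holds with $T_0$ replaced by $\frac32T_0$.

If the collisions cannot even be switched off, the same holds whenever $\tau$ is a multiple of $\pi/\kappa_0$, since $e^{-2i\kappa_0\tau J_x^2}$ is then a global phase. With a fixed sign the preparation takes $\frac34\ln N/\lambda$ to leading order. The sequence of Ref.~\cite{ZHL} takes $(3/2\alpha)\ln N/\lambda$, where its drive parameter $\alpha$ is at most of order one and is $0.4$ in the main examples. Result~2 still applies, so with collisions that can be switched off but not reversed, the optimal dead time lies between $T_0$ and $\frac32T_0$ to leading order. We have not determined where.

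A short dead time also reduces the exposure to loss. Suppose that each atom is lost at a rate $\Gamma$, independent of its state. Runs without loss then evolve as above. The probability of no loss outside the interrogation is at least
\begin{equation}
e^{-\Gamma N(T_0+C/\lambda)}\ge\left(e^C\sigma\sqrt N\right)^{-\Gamma/\kappa_0}.
\end{equation}
When a cat state is made and undone by free collisions, this probability is $e^{-\pi\Gamma N/2\kappa_0}$. At fixed $\epsilon$, the requirement on the loss rate is thus relaxed from $\Gamma/\kappa_0\ll1/N$ to $\Gamma/\kappa_0\ll1/\ln N$. Loss during the interrogation remains as harmful as for any cat state.

\section{Conclusions}

For the two mode condensate, the best uncertainty per cycle is $1/[N(T-T_0)]$ in the sense of Eq.~(\ref{law}). The dead time consists of $\ln N/(2\lambda)$ for preparation and $\ln\sigma/\lambda$ for readout. Letting the force act during these periods gives no gain at leading order. Compared with Ref.~\cite{CMZ}, the full Heisenberg sensitivity is kept, the adiabatic preparation is replaced by one of optimal length, and the tolerable counting noise grows from a fraction of an atom to any $\sigma=o(N)$.

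Result~1 is asymptotic. We have not estimated $C$, the simple splitting sequence used here will make it large for small $\epsilon$, and we have placed no limit on the number of pulses. The probe has the sensitivity of a GHZ state but need not be close to one in fidelity. Both results assume that the two mode description holds under fast rotations, which is easier to arrange with two internal states than with two wells. Whether the term $\ln\ln N$ in Result~2 can be removed remains open.

\begin{thebibliography}{99}
\bibitem{CMZ} J. F. Corney, G. J. Milburn and W. Zhang, Phys. Rev. A {\bf 59}, 4630 (1999).
\bibitem{Davis} E. Davis, G. Bentsen and M. Schleier-Smith, Phys. Rev. Lett. {\bf 116}, 053601 (2016).
\bibitem{Frowis} F. Fr\"owis, P. Sekatski and W. D\"ur, Phys. Rev. Lett. {\bf 116}, 090801 (2016).
\bibitem{Nolan} S. P. Nolan, S. S. Szigeti and S. A. Haine, Phys. Rev. Lett. {\bf 119}, 193601 (2017).
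\bibitem{Haine} S. A. Haine, arXiv:1806.00057.
\bibitem{Huang} J. Huang, M. Zhuang, B. Lu, Y. Ke and C. Lee, arXiv:1804.03971.
\bibitem{Micheli} A. Micheli, D. Jaksch, J. I. Cirac and P. Zoller, Phys. Rev. A {\bf 67}, 013607 (2003).
\bibitem{Kajtoch} D. Kajtoch and E. Witkowska, Phys. Rev. A {\bf 92}, 013623 (2015).
\bibitem{Anders} F. Anders, L. Pezz\`e, A. Smerzi and C. Klempt, Phys. Rev. A {\bf 97}, 043813 (2018).
\bibitem{Mirkhalaf} S. S. Mirkhalaf, S. P. Nolan and S. A. Haine, arXiv:1803.08789.
\bibitem{Munoz} M. H. Mu\~noz-Arias, I. H. Deutsch and P. M. Poggi, PRX Quantum {\bf 4}, 020314 (2023).
\bibitem{ZHL} X. Zhang, Z. Hu and Y.-C. Liu, Phys. Rev. Lett. {\bf 132}, 113402 (2024).
\bibitem{Yin} C. Yin, arXiv:2406.10336.
\bibitem{Shou} L. Shou, T. C. Mooney, T. Upadhyaya and A. V. Gorshkov, arXiv:2608.26241.
\bibitem{Chu} Y. Chu, X. Li and J. Cai, Phys. Rev. Lett. {\bf 130}, 170801 (2023).
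\bibitem{Flores} C. M. Quispe Flores, R. Kaubruegger, M. C. Tran, X. Gao, A. M. Rey and Z. Gong, arXiv:2511.14855.
\bibitem{Dooley} S. Dooley, W. J. Munro and K. Nemoto, arXiv:1608.00721.
\bibitem{Hayes} A. J. Hayes, S. Dooley, W. J. Munro, K. Nemoto and J. Dunningham, arXiv:1801.03452.
\bibitem{HaineHope} S. A. Haine and J. J. Hope, Phys. Rev. Lett. {\bf 124}, 060402 (2020).
\bibitem{MCWW} G. J. Milburn, J. Corney, E. M. Wright and D. F. Walls, Phys. Rev. A {\bf 55}, 4318 (1997).
\bibitem{Pang} S. Pang and A. N. Jordan, Nat. Commun. {\bf 8}, 14695 (2017).
\bibitem{KU} M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47}, 5138 (1993).
\bibitem{YL} C. Yin and A. Lucas, Phys. Rev. A {\bf 103}, 042414 (2021), arXiv:2010.06592. Their twisting constant equals $2\kappa(N+1)$ in our notation.
\bibitem{Zygmund} A. Zygmund, {\em Trigonometric Series}, Vol.~II (Cambridge University Press, Cambridge, 1959), Chap.~X.
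\bibitem{Liu} Y. C. Liu, Z. F. Xu, G. R. Jin and L. You, Phys. Rev. Lett. {\bf 107}, 013601 (2011).
\end{thebibliography}

\end{document}
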